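# Escape along the unstable manifold arbitrarily close to a Krein collision in four-dimensional symplectic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stöber and Bäcker found numerically that orbits leave a complex unstable fixed point along its unstable manifold, across the invariant planes of the normal form. We prove that this mechanism can operate arbitrarily close to the Krein collision. Every smooth family with a direct collision at an irrational angle has a small perturbation, with the same Taylor series, whose unstable manifold becomes dense in a fixed open set as the collision is approached through parameters of density one. Families with escape at every parameter just past the collision are dense. For the coupled standard maps themselves we prove escape along the unstable manifold near their second Krein boundary, with a bound on the escape time.

## I. Introduction

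A fixed point of a four-dimensional (4D) symplectic map can lose stability when two pairs of eigenvalues meet on the unit circle and leave it. Such Krein collisions occur in celestial mechanics and galactic dynamics [2,3]. After a direct collision, orbits near the complex unstable (CU) point remain confined for very long times [3–5]. The normal form accounts for this. It has an invariant $I$, whose level sets are called invariant planes [1,6], and its unstable manifold shrinks to the fixed point at the collision.

Stöber and Bäcker [1] asked how orbits escape nevertheless. For two coupled standard maps they gave numerical evidence that orbits follow the unstable manifold across the invariant planes. Their escape times exceed $10^7$ iterations for $K_1>0.29$, while the collision is at $K_1=0.3$. Such computations cannot decide whether escape is possible arbitrarily close to a collision.

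Related analytical work concerns the exponentially small splitting of the invariant manifolds, for flows [9] and under periodic forcing [8]. Splitting alone does not give transport over a fixed distance. Such transport, Arnold diffusion [10], has been obtained near elliptic points [11–13], and a recent preprint announces it for generic analytic Hamiltonians [14]. Closest to the present work is Douady's construction of unstable elliptic points with prescribed normal form [11]. To our knowledge, no diffusion result covers the unstable manifold of a CU point near the collision. That manifold starts on a singular level of the normal form, where action-angle variables fail.

In this paper we prove that escape by the mechanism of Ref. [1] is compatible with every normal form of a direct irrational collision, and that it occurs for a dense set of families. The new ingredient is a set of resonances which pass exponentially close to the singular level and extend, with non-vanishing twist, to a fixed distance. A separate variational argument proves escape for the map of Ref. [1] at the opposite edge of its CU region.

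Section II gives the setting and the results. Section III introduces the resonances and a return map, which are used in Sec. IV to prove escape across the planes. Section V treats the coupled standard maps, and Sec. VI lists what remains open. The Appendix contains the estimates for the normal form.

## II. Complex instability

### A. Krein collision and normal form

Let $M_\alpha$, $|\alpha|\le1$, be a $C^\infty$ family of symplectic diffeomorphisms of a closed 4D manifold, such as the torus, with a fixed point $z^*$. Suppose that $DM_0(z^*)$ has double eigenvalues $e^{\pm i\theta_0}$ with non-trivial Jordan blocks. For $x,y\in\mathbb R^2$ put
$$X=|x|^2,\qquad I=x_1y_2-x_2y_1 .$$
The flow of $I$ rotates $x$ and $y$ simultaneously.

We use the standard formal normal form. If $\theta_0/2\pi$ is irrational, the Taylor series of $M_\alpha$ in $(z,\alpha)$ can be made rotation symmetric [6], interpolated by a flow [20], and reduced [7] to the time-one map of
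$$H=\theta(\alpha)I\pm h,\qquad h=\tfrac12|y|^2+\tfrac12a(\alpha)X+\tfrac14b(\alpha)X^2+\dots \tag{1}$$
Here $a(0)=0$, and the omitted terms are monomials in $X,I,\alpha$ divisible by $X^3$, $XI$ or $I^2$.

The collision is *direct* if $a'(0)>0$ and $b(0)>0$. The fixed point is then CU for small $\alpha<0$. These two conditions are meaningful and open whenever $e^{in\theta_0}\ne1$ for $1\le n\le4$. Let $\mathcal F$ be the space of all such families, with the $C^\infty$ topology.

We take $a$ as the parameter, so that $a(\alpha)=\alpha$. By a scaling, and by $y\mapsto-y$ if necessary, we arrange $b(0)=1$ and the plus sign in (1). This only multiplies the symplectic form by a constant.

By Borel's lemma, $H$ and the generating function of the coordinate change are Taylor series of smooth functions. In these coordinates $M_\alpha$ differs from the time-one map of $H$ by a symplectic map whose generating function is flat at $(z^*,0)$. Cutting that function off in a small ball gives an *integrable approximation* $N\in\mathcal F$. It is arbitrarily close to $M$, has the same Taylor series, and equals the time-one map of a smooth Hamiltonian (1) near $(z^*,0)$. Its unstable manifold is the pinched torus $h=I=0$, of diameter $O(\sqrt{|\alpha|})$.

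### B. Coupled standard maps

The map of Ref. [1] acts on the unit 4-torus by
$$q_1'=q_1+p_1,\quad q_2'=q_2-p_2,\quad p_j'=p_j+\frac{K_j}{2\pi}\sin2\pi q_j'+\frac K{2\pi}\sin2\pi(q_1'+q_2'). \tag{2}$$
Its fixed point $z^*$ has $p_j=0$ and $q_j=\frac12$. Put
$$\sigma=K_1+K_2,\qquad\kappa=\tfrac12(K_1-K_2),\qquad 2\pi q_{1,2}=\pi+v\pm u .$$
With $\Delta u_n=u_{n+1}-2u_n+u_{n-1}$, the orbits are the solutions of
$$\Delta u=\partial_vg,\quad \Delta v=\partial_ug,\qquad g=K\sin^2v-\kappa\sin u\sin v-\tfrac\sigma2(1-\cos u\cos v). \tag{3}$$
The eigenvalues at $z^*$ satisfy $(\lambda+\lambda^{-1}-2+\kappa)^2=-\sigma(4K-\sigma)/4$. For $K>0$ and $0<\kappa<4$, the CU region is therefore $0<\sigma<4K$, with a Krein collision at each end.

Reference [1] studies the end $\sigma=4K$, where the eigenplane is $u=0$. On this plane
$$g=\tfrac12(4K-\sigma)(1-\cos v)-K(1-\cos v)^2 .$$
Since $g$ has no cubic terms, $aX/2$ and $bX^2/4$ are to leading order a common multiple of the rotation averages of $(4K-\sigma)v^2/4$ and $-Kv^4/4$. These have opposite signs on the CU side, so the collision is direct. For the parameters of Ref. [1], $2\cos\theta_0=19/10$ is not an algebraic integer. Hence $\theta_0/2\pi$ is irrational.

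### C. Results

Let $W^u_\alpha$ be the unstable manifold of $z^*$, and let $R(\alpha)$ be the supremum of the distance from $z^*$ on it.

**Theorem 1.** *Let $M\in\mathcal F$ have irrational $\theta_0/2\pi$. Every neighborhood of $M$ contains a family $\widetilde M$ with the same Taylor series at $(z^*,0)$ for which the following holds. There are an open set $\Omega$ with $z^*\in\overline\Omega$, a number $I_0>0$, and a set $A$ of negative parameters such that:*

1. *the measure of $[\alpha,0]\setminus A$ is $O(|\alpha|^n)$ for every $n$;*
2. *$\sup_{z\in\Omega}\operatorname{dist}(z,W^u_\alpha)\to0$ as $\alpha\to0$ in $A$;*
3. *for each $\alpha\in A$, the manifold $W^u_\alpha$ meets every plane $I=\mathrm{const}$ with $|I|\le I_0$.*

**Theorem 2.** *(a) For a dense set of families in $\mathcal F$ there are $\alpha_0,R_0,I_0>0$ such that, for every $\alpha\in(-\alpha_0,0)$, one has $R(\alpha)\ge R_0$ and $W^u_\alpha$ meets every plane with $|I|\le I_0$.*

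*(b) Let $\phi(\alpha)>0$ tend to zero, however slowly, as $\alpha\to0^-$. A residual set of families in $\mathcal F$ satisfies*
$$\limsup_{\alpha\to0^-}R(\alpha)/\phi(\alpha)=\infty .$$
*The same holds among the families with any prescribed irrational angle.*

In particular, the normal-form prediction $R=O(\sqrt{|\alpha|})$ fails for generic smooth families.

The last result concerns the map (2) without any perturbation. Let $\mathcal T$ be the 2-torus $q_1+q_2=0$, $p_1=p_2$ (mod 1), which contains $z^*$.

**Theorem 3.** *Fix $K>0$ and $0<\kappa<4$. There are $\sigma_0,C>0$ such that, for every $0<\sigma<\sigma_0$, each point of $\mathcal T$ is within $C\sigma^{1/4}$ of a point $z\in W^u(z^*)$ with*
$$\sum_{n\ge0}\operatorname{dist}(M^{-n}z,z^*)^2\le C\sigma^{-1/2}. \tag{4}$$
*The backward orbit of $z$ stays within $C\sigma^{1/4}$ of $\mathcal T$.*

Thus an orbit on the unstable manifold travels from the $\delta$-ball around $z^*$ to the exit region $q_1,q_2\notin[\frac14,\frac34]$ of Ref. [1] in $O(\delta^{-2}\sigma^{-1/2})$ iterations. For fixed $\delta$ this is the time scale of the linear instability, since $\ln|\lambda|$ is of order $\sqrt\sigma$.

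## III. Resonances near the singular level

### A. Resonance channels

Let $N_\alpha$ be the time-one map of (1), with $\alpha<0$ small. For integers $k,m$ put
$$\varphi=\theta(\alpha)-2\pi k/m,\qquad E=h+\varphi I .$$
Then $N_\alpha$ is the time-one map of $E$ followed by the rotation through $2\pi k/m$. We assume, with a fixed $C_0$, that
$$0<\varphi\le C_0|\alpha|,\qquad m\le1/|\alpha|. \tag{5}$$
The integers $k$ and $m$ need not be coprime.

On a regular torus of the flow of $E$, let $T(E,I)$ be the time between successive maxima of $X$. Let $\Theta(E,I)$ be the angle through which $x$ turns in this time. Its branch is fixed in the Appendix, where the next lemma is proved.

**Lemma 1.** *There are small constants $\rho,\vartheta,c,E_1>0$, independent of $k,m,\alpha$, with the following property for small $|\alpha|$. For $0\le E\le E_1$ and $|\Theta_*-\pi|\le2\vartheta$, the equation $\Theta=\Theta_*$ has a smooth solution $I=\mathcal I(E,\Theta_*)$, consisting of regular tori, such that:*

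*(a) along it $\partial_I\Theta<0$, and $T$ is strictly decreasing in $E$;*

*(b) $0<\mathcal I(0,\Theta_*)<\exp\big(-1/(C_0\sqrt{|\alpha|})\big)$;*

*(c) $|\mathcal I|\le\rho(\alpha^2+E)^{3/4}$;*

*(d) for $E\ge\rho\alpha^2$ one has $|\partial\mathcal I/\partial\Theta_*|\le1/c$, and the values of $\mathcal I$ for $|\Theta_*-\pi|\le\vartheta$ cover $[-cE^{3/4},cE^{3/4}]$.*

From now on $m>\pi/\vartheta$. A *channel* is a curve $I=\mathcal I(E,\Theta_*)$ with $\Theta_*\in(2\pi/m)\mathbb Z$ and $|\Theta_*-\pi|\le\vartheta$. By (a), it extends slightly beyond both ends of $[0,E_1]$.

### B. Return map

Define
$$D_j=\{-j\rho\alpha^2\le h\le jE_1,\ |I|\le j\rho(\alpha^2+h)^{3/4}\}.$$
By (5), the values $0\le E\le E_1$, $|I|\le\rho(\alpha^2+E)^{3/4}$ lie in the interior of $D_2$. On $D_3$, which includes the singular value $h=I=0$, the maximum $X_+$ of $X$ is a non-degenerate turning point (see the Appendix).

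The points $x=(\sqrt{X_+},0)$, $y=(0,I/\sqrt{X_+})$ form a Lagrangian surface, since $y\cdot dx=0$ on it. Flowing from it with $E$ for time $t$ and rotating through $\psi$ gives canonical coordinates $(t,E;\psi,I)$. They are one-to-one on the box $|t|\le4$, because the return times are large. In this box $N_\alpha$ is the translation $(t,\psi)\mapsto(t+1,\psi+2\pi k/m)$.

Let $U(t,\psi)$ be a small function with periods $1$ and $2\pi/m$. Take a cutoff $\chi(t)$ equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Take a cutoff $\eta$ equal to $1$ on $D_2$ and supported inside $D_3$, formed from fixed functions of $h$, $h/\alpha^2$ and $I(\alpha^2+h)^{-3/4}$. With $\Phi$ the time-one map of the Hamiltonian $-\chi\eta U$, set
$$\widetilde M_\alpha=\Phi\circ N_\alpha\circ\Phi^{-1} \tag{6}$$
in the box. This equals $N_\alpha$ for $t\le-1$. It also does so for $t\ge2$, where $\Phi$ commutes with $N_\alpha$. Hence (6) extends by $N_\alpha$ to a symplectic map. It preserves the neighborhood $h\le3E_1$ of $z^*$ and commutes there with the rotation through $2\pi/m$.

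Regard points with $-3\le t\le-2$ as incoming, and reduce $t$ modulo $1$ and $\psi$ modulo $2\pi/m$. A passage through the box adds $\nabla U$ to $(E,I)$. The orbit then follows $N_\alpha$ until it is incoming again. Inside $D_2$ the return map is therefore
$$G:\quad\begin{aligned}E'&=E+\partial_tU,&\quad t'&=t-T(E',I'),\\ I'&=I+\partial_\psi U,&\quad \psi'&=\psi+\Theta(E',I').\end{aligned} \tag{7}$$
It is smooth wherever $(E',I')$ is regular, even if $(E,I)=(0,0)$.

Let $\mathcal Z$ be the set of incoming points in the closure of $W^u_\alpha$. It is closed and forward invariant under $G$. It contains the torus $E=I=0$, whose backward orbits tend to $z^*$ without meeting the perturbation.

We take $U$ to be an arbitrarily small correction of
$$V_0(\psi)=\frac\epsilon m(\cos m\psi-1),\qquad\epsilon=\exp(-|\alpha|^{-1/4}). \tag{8}$$
By the scaling in the Appendix, each derivative of the coordinates and cutoffs is bounded by a power of $1/|\alpha|$. So every derivative of $\widetilde M_\alpha-N_\alpha$ in $(z,\alpha)$ is bounded by $\epsilon$ times such a power. On the other hand, Lemma 1(b) gives, for small $|\alpha|$,
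$$\epsilon>2\,\mathcal I(0,\Theta_*). \tag{9}$$
The perturbation is thus smaller than every power of $\alpha$, yet a single kick suffices to reach every channel.

## IV. Escape across the invariant planes

We correct $V_0$ in two stages. In each stage, a property that is open in $(E,\alpha,U)$ has to be achieved for all $(E,\alpha)$ and all channels.

It suffices to achieve it on a compact neighborhood of each $(E,\alpha)$ by an arbitrarily small correction, starting from any nearby $U$ of the same kind. One then chooses a locally finite cover and treats its members in turn. Each correction is cut off in $\alpha$, and is taken so small that it preserves the earlier steps and leaves the later ones possible. The corrections can be made to obey the derivative bounds stated after (8).

### A. Stable and unstable manifolds

First let $U=V(\psi)$ be even. Then $E$ is conserved. For a given channel, (7) reduces to the planar maps
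$$G_E:\quad I'=I+V'(\psi),\qquad\psi'=\psi+\Theta(E,I')-\Theta_* .$$
The fixed point $P_E=(0,\mathcal I(E,\Theta_*))$ has trace $2+V''(0)\,\partial_I\Theta>2$, so it is hyperbolic.

A *homoclinic crossing* is a pair of compact arcs $\gamma^u\subset W^u(P_E)$ and $\gamma^s\subset W^s(P_E)$ with two properties.

- **(C1)** In some canonical coordinates $(\xi,\xi^*)$, both arcs are graphs over an interval $[\xi_1,\xi_2]$. Their difference has opposite, non-zero signs at the two ends.
- **(C2)** Both arcs lie in the interior of a closed strip $\psi\in S$, with $0\notin S$, which contains no backward iterate of $\gamma^u$ and no forward iterate of $\gamma^s$.

An *initial crossing* is defined in the same way for $E=0$, with $\gamma^u$ an arc of the line $I=0$ and no condition on its backward iterates. Crossings persist under small changes of the parameters and of $V$.

**Lemma 2.** *After an arbitrarily small even correction of $V_0$ near $\psi=\pi/m$, every $G_E$ with $0\le E\le E_1$ has a homoclinic crossing, and $G_0$ has an initial crossing.*

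*Proof.* Temporarily extend $\Theta(E,\cdot)$ from the range of Lemma 1 to a decreasing diffeomorphism of $\mathbb R$. Consider the unstable branch that leaves $P_E$ with $\psi>0$. As long as an orbit on it has $0<\psi_n\le\pi/m$, the kicks $V'(\psi_n)$ are non-positive. The steps $\psi_{n+1}-\psi_n$ are therefore positive and non-decreasing, so the branch eventually enters $\psi>\pi/m$.

Let $z_0$ be the point at which it first does so. On the backward orbits of the points up to $z_0$, all steps are smaller than $\pi/m<\vartheta$. Hence the branch up to a neighborhood of $z_0$ does not use the extension of $\Theta$.

Put $\bar I=I+\frac12V'(\psi)$. In the coordinates $(\psi,\bar I)$, the reflections in the lines $\psi=0$ and $\psi=\pi/m$ reverse $G_E$. They therefore map unstable branches to stable ones. Since $\psi_n$ is strictly increasing, (C2) holds in both cases below, with a narrow strip around $\pi/m$.

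*Tangential case.* Suppose the branch is tangent to $\psi=\pi/m$ at $z_0$. Take the maximal arc ending at $z_0$ that lies on this line; it may be a single point. Near this arc the branch is a graph $\psi=\pi/m+f(\bar I)$. The function $f$ takes negative values arbitrarily close before the arc and positive values arbitrarily close after it. The reflected branch is the graph of $-f$, which gives (C1).

*Transverse case.* Now the branch is a graph $\bar I=f(\xi)$, with $\xi=\psi-\pi/m$. Its difference from the reflected branch is the odd function $d(\xi)=f(\xi)-f(-\xi)$. There is a crossing unless $d$ vanishes identically near $0$.

Add to $V$ an even function $w(\xi)$ supported in the strip. By (C2), the unstable arc is unchanged in the coordinates $(\psi,I)$, so $d$ becomes $d+w'$. The values of $d$ at three small positive points depend smoothly on the two parameters $(E,\alpha)$, and hence form a null set in $\mathbb R^3$. An arbitrarily small $w$ therefore prevents them from vanishing together, for all nearby $(E,\alpha)$.

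*Initial crossing.* Let $E=0$ and reflect the unstable branch in $\psi=0$. On the resulting stable branch $\psi_n$ increases to $0$, and a point $(\psi,I)$ with $-\pi/(4m)\le\psi<0$ satisfies
$$I=\mathcal I(0,\Theta_*)-\sum_{n\ge0}V'(\psi_n)\le\mathcal I(0,\Theta_*)-\epsilon|\sin m\psi| .$$
By (9), the branch reaches $I=0$ before it reaches $\psi=-\pi/(4m)$.

In this region $V''<0$ and $\partial_I\Theta<0$. The cone $\delta\psi\,\delta I\le0$ is therefore forward invariant, and its vectors do not contract. Tangents to the stable branch must have $\delta\psi\,\delta I>0$. So the branch is a graph over $\psi$ and meets $I=0$ transversally. Monotonicity of $\psi_n$ gives (C2). ∎

### B. Breaking the remaining invariant

Fix this $V$. We now add small $t$-dependent terms that vanish near $\psi=0$. The circles
$$\Gamma_E=\{t\in\mathbb R/\mathbb Z\}\times\{E\}\times\{P_E\}$$
remain invariant under $G$, and the dynamics near them is unchanged.

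A crossing continues to two Lagrangian annuli. One is $\Lambda^s\subset W^s(\Gamma_E)$. The other, $\Lambda^u$, lies in $W^u(\Gamma_E)$ or, for an initial crossing, in the torus $E=I=0$. Both are graphs of closed one-forms over $(t,\xi)\in\mathbb R/\mathbb Z\times[\xi_1,\xi_2]$.

These two forms have the same period. Indeed, $G$ changes $E\,dt+I\,d\psi$ by $dU$ plus a closed form in $(E',I')$. It therefore preserves the integral over the loops in question, on which $(E',I')$ is almost constant. Hence the difference of the two forms is $dB$ for a function $B(t,\xi)$ that is periodic in $t$. This is a splitting potential in the sense of Ref. [16].

By (C1), after changing the sign of $B$ if necessary,
$$\partial_\xi B(t,\xi_1)<0<\partial_\xi B(t,\xi_2)\quad\text{for all }t. \tag{10}$$
Call the crossing *active* if $\mu(t)=\min_\xi B(t,\xi)$ is not constant. This is an open condition.

**Lemma 3.** *After an arbitrarily small correction vanishing near $\psi=0$, each channel has an active initial crossing and an active homoclinic crossing for every $E\in[0,E_1]$.*

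*Proof.* Add $w(t)\chi_1(\psi)$ to $U$, where $\chi_1$ is supported in $S$ and equals $1$ near the two annuli. By (C2), the sets $\Lambda^u$ and $G(\Lambda^s)$ do not change. So $\Lambda^s$ is shifted by $-w'(t)$ in the $E$ direction, and $\mu$ becomes $\mu\pm w$.

The three numbers $\mu(j/4)-\mu(0)$, $j=1,2,3$, are Lipschitz functions of $(E,\alpha)$, so they form a null set in $\mathbb R^3$. An arbitrarily small $w$ prevents them from vanishing together, for all nearby $(E,\alpha)$. ∎

This dimension count is an elementary version of an argument of Cheng and Yan [17].

### C. Transport along the unstable manifold

The next lemma is a form of Arnold's transition argument [10] that needs no transversality.

**Lemma 4.** *Suppose that an active crossing at energy $E_*$ has $\Lambda^u\subset\mathcal Z$. Then $\mathcal Z$ contains the local unstable manifold of $\Gamma_E$ for all $E$ near $E_*$.*

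*Proof.* Let $t_0$ maximize $\mu$. By (10), the minimum of $B$ on $[t_0,t_0+1]\times[\xi_1,\xi_2]$ is smaller than all its boundary values. Choose a regular value in between, take a component of the corresponding sublevel set, and fill in its holes. This gives a disc on whose boundary $\nabla B$ points outward. The disc $\mathcal D\subset\Lambda^u$ above it therefore has intersection number $\pm1$ with $\Lambda^s$.

Near $P_E$ choose coordinates $(r_u,r_s)$, smooth in $E$, in which the local stable and unstable curves are $r_u=0$ and $r_s=0$. Choose $n_0$ so that $G^{n_0}\Lambda^s$ lies in this neighborhood. On a small neighborhood $O$ of $\mathcal D\cap\Lambda^s$ in $\mathcal D$, the map $(r_u,E-E_*)\circ G^{n_0}$ has degree $\pm1$ at zero.

Fix a small $r$. Apply the planar inclination lemma to $G_E^{-1}$ and the curve $r_u=r$. It gives graphs $r_u=f_n(r_s,E)$, with $f_n\to0$ uniformly, whose points stay near $P_E$ for $n$ iterations and arrive at $r_u=r$, $r_s=o(1)$. Their $j$-th iterates lie within $O(\tau^j+\tau^{n-j})$ of $P_E$, for some $\tau<1$. During these $n$ iterations the lifted coordinate $t$ therefore changes by
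$$-n\,T\big(E,\mathcal I(E,\Theta_*)\big)+O(1), \tag{11}$$
with an error bounded uniformly in $n$.

Let $E_a<E_b$ be close to $E_*$, and let $n$ be large. For every $e\in[E_a,E_b]$, the map $(r_u-f_n,E-e)\circ G^{n_0}$ has no zero on $\partial O$ and has degree $\pm1$. By the Leray–Schauder continuation principle [21], its zeros contain a connected set joining $e=E_a$ to $e=E_b$.

By (11) and Lemma 1(a), the final value of $t$ varies by more than $1$ along this set. It thus takes every value modulo $1$. All the final points belong to $\mathcal Z$. Letting $n\to\infty$ and then $E_b\to E_a$ shows that $\mathcal Z$ contains every point with $E=E_a$, $r_u=r$ and $r_s=0$. ∎

For a given channel, consider the set of $E\in[0,E_1]$ for which $\mathcal Z$ contains the local unstable manifold of $\Gamma_E$. It contains $0$, by Lemma 4 for the initial crossing. It is open, by Lemma 4 for the homoclinic crossings. It is closed because $\mathcal Z$ is closed. Hence
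$$\Gamma_E\subset\mathcal Z\quad\text{for every channel and all }0\le E\le E_1. \tag{12}$$

Since $U$ and $\nabla U$ vanish at $\psi=0$, the orbits through $\Gamma_E$ are orbits of $N_\alpha$. So on each torus of each channel, the closure of $W^u_\alpha$ meets every orbit of the rotation group in at least $m$ equally spaced points.

### D. Approaching the collision

*Proof of Theorem 1.* Replace $M$ by an integrable approximation $N$. On the block $2^{-\nu-1}\le-\alpha\le2^{-\nu}$ take $m=2^\nu$. Let $k$ be the largest integer for which $\varphi>0$ on the whole block. Then (5) holds with $C_0=4\pi+\sup|\theta'|$.

For $\nu\ge\nu_0$, construct $U$ on the block as above. Multiply it by a cutoff in $\alpha$ that vanishes near the ends of the block and equals $1$ at distance at least $2^{-\nu^2}$ from them. Put $U=0$ for all other parameters. Let $A$ be the set where the cutoffs equal $1$. This gives claim 1.

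On the $\nu$-th block, the derivatives of order $j$ of $\widetilde M-N$ are at most $C_j2^{C_j\nu^2}\exp(-2^{\nu/4})$. Hence $\widetilde M$ is smooth, has the Taylor series of $M$, and tends to $N$ as $\nu_0\to\infty$.

Let $\Omega=\{0<h<E_1,\ |I|<ch^{3/4}\}$, evaluated at $\alpha=0$. Let $z\in\Omega$ and let $\alpha\in A$ be small. By Lemma 1(d), some channel has a torus with the same $E$ as $z$ and with $|I-I(z)|=O(1/m)$. As $\alpha\to0$, these tori converge to the regular torus through $z$, and $m\to\infty$. By (12), $\operatorname{dist}(z,W^u_\alpha)\to0$. The convergence is uniform, because distance functions are 1-Lipschitz and $\Omega$ is bounded. This proves claim 2.

For large $m$, Lemma 1(d) gives channels whose values of $I$ at $E=E_1$ lie above $I_0=\frac12cE_1^{3/4}$ and below $-I_0$. Claim 3 follows from (12) and the connectedness of $W^u_\alpha$. ∎

*Proof of Theorem 2.* (a) Composing with a small rotation near $z^*$ makes the angle irrational. Pass to an integrable approximation. Compose again with a rotation, through a small angle $\gamma_0+\gamma_1\alpha$, so that $\theta(0)/2\pi$ is rational and $\theta'(0)\neq0$. These rotations are generated by multiples of $I$, cut off away from $z^*$. After the reflection $(x_2,y_2)\mapsto(-x_2,-y_2)$ if necessary, $\theta'(0)<0$.

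Write $\theta(0)=2\pi k/m$ with $m$ large. Then (5) holds for all small $\alpha<0$ with the same $k$ and $m$. No blocks are needed, and we cut $U$ off only on $[-2\alpha_0,-\alpha_0]$. The perturbation tends to zero with $\alpha_0$, and (12) holds for every $\alpha\in(-\alpha_0,0)$. The conclusion follows as in claim 3.

(b) Both spaces are locally closed in the space of smooth families, so they are Baire spaces. Let $\mathcal U_n$ consist of the families for which some $\alpha\in(-1/n,0)$ has $z^*$ CU and $R(\alpha)>n\phi(\alpha)$. This set is open, because compact pieces of the unstable manifold depend continuously on the map. It is dense by (a) or by Theorem 1, respectively. The intersection of the $\mathcal U_n$ is the required residual set. ∎

## V. Escape in the coupled standard maps

For $\sigma=0$, Eq. (3) shows that the torus $\mathcal T$, given by $v\equiv0$, is invariant. It carries the standard map
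$$f(u_{n-1},u_n)=(u_n,\,2u_n-u_{n-1}-\kappa\sin u_n).$$
Invariant tori with such internal dynamics are a feature of indefinite twist, as observed by Herman [18]. For $\sigma>0$ we obtain true orbits by minimizing a cost over pseudo-orbits of $f$, in the manner of Freidlin–Wentzell and Mañé [19].

*Proof of Theorem 3.* All constants depend only on $K$ and $\kappa$.

*The cost.* Choose $\bar v>0$ so that $K\le\partial_v^2g\le3K$ for $|v|\le2\bar v$ and $\sigma\le K$. Interpolating $\partial_v^2g$ to the constant $2K$ and integrating twice gives a smooth function $\tilde g$. It is periodic in $u$, equals $g$ for $|v|\le\bar v$, and satisfies these bounds for all $v$. Define
$$\ell(u,a)=\max_v\,[av-\tilde g(u,v)],\qquad e=a+\kappa\sin u .$$
At the maximizer $v$ we have $a=\partial_v\tilde g$, $\partial_a\ell=v$ and $\partial_u\ell=-\partial_u\tilde g$. Taylor expansion about $v=0$ gives
$$|v|\le\frac{|e|}K,\qquad \frac{e^2}{6K}\le\ell-\frac\sigma2(1-\cos u)\le\frac{e^2}{2K}. \tag{13}$$
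A point of $\mathcal T$ prescribes $(u_0,u_1)$. We minimize
$$\mathcal S=\sum_{n\le0}\ell(u_n,\Delta u_n)$$
over real sequences with these final values. The number $e_n=\Delta u_n+\kappa\sin u_n$ is the error of the sequence as an orbit of $f$.

*A comparison sequence.* Put $r=\sqrt\sigma$. With two consecutive errors of size $O(r)$, one can move from a point $w$ of the torus to any point within $r$ of $f^2w$.

Let $Y_0^+=\{0\}$, and let $Y^+_{j+1}$ be the $r$-neighborhood of $f^2Y^+_j$. Let $Y^-_0=\{(u_0,u_1)\}$, and let $Y^-_{j+1}$ be the preimage under $f^2$ of the $r$-neighborhood of $Y^-_j$.

The map $f$ preserves area. By the isoperimetric inequality on the torus, passing to the $r$-neighborhood increases the square root of the area by at least a constant times $r$, until two thirds of the torus are covered. Thus $Y_j^+$ and $Y_j^-$ intersect for some $j\le C/r$.

This gives a pseudo-orbit from $0$ to $(u_0,u_1)$ with $O(1/r)$ steps and errors $O(r)$. Extend it backward by the fixed point and lift it to a real sequence. By (13),
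$$\inf\mathcal S\le Cr^{-1}(r^2+\sigma)=2C\sqrt\sigma. \tag{14}$$

*The minimizer.* Along a minimizing sequence the $e_n$ are bounded, and hence so is each individual $u_n$. A diagonal subsequence and Fatou's lemma give a minimizer. Put $v_n=\partial_a\ell(u_n,\Delta u_n)$ for $n\le0$. Then $\Delta u_n=\partial_v\tilde g$ for $n\le0$. Varying $u_n$ gives $\Delta v_n=\partial_u\tilde g$ for $n\le-1$, and we define $v_1$ by this equation at $n=0$.

By (13) and (14),
$$\sum_{n\le0}v_n^2\le C\sigma^{1/2},\qquad\sum_{n\le0}(1-\cos u_n)\le C\sigma^{-1/2}. \tag{15}$$
Hence $|v_n|\le C\sigma^{1/4}$ for $n\le0$. The same holds for $v_1$, since $\partial_ug=O(|v|+\sigma)$. For small $\sigma$ the sequence therefore stays where $\tilde g=g$, so it solves (3) and is a backward orbit of the map (2).

This orbit stays within $C\sigma^{1/4}$ of $\mathcal T$ and ends that close to the prescribed point. The bounds (15) give (4). In particular the orbit tends to $z^*$ in backward time, so it lies on $W^u(z^*)$. ∎

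## VI. Summary and outlook

Escape along the unstable manifold across the invariant planes was observed in Ref. [1] at a finite distance from the Krein collision. We have proved that it occurs arbitrarily close to the collision for a dense set of smooth families. No term of the normal form at a direct irrational collision can exclude it. The same Taylor series is shared by a family whose unstable manifold shrinks to a point and by one whose unstable manifold asymptotically fills a fixed open set. In our construction the transport takes longer than any power of $1/|\alpha|$, because $h$ and $I$ change by less than any power of $\alpha$ per iteration.

Near the other Krein boundary of the coupled standard maps, the unstable manifold escapes on the time scale of the linear instability and spreads along an entire 2-torus.

Theorem 1 applies to the collision studied in Ref. [1], but it gives escape for a perturbation of that family. It does not decide whether the unperturbed map (2) has an escaping unstable manifold for all $K_1$ just below $0.3$. Analytic versions of Theorems 1 and 2 also remain open, as does the removal of the exceptional parameters in Theorem 1.

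## Appendix: Return time and rotation angle

We prove Lemma 1. Measure $x$, $y$, $I$, energy and time in units of $s$, $s^2$, $s^3$, $s^4$ and $1/s$. With $\beta=|\alpha|/s^2$ and $\omega=\varphi/s$,
$$h=\tfrac12|y|^2-\tfrac\beta2X+\tfrac14X^2+sF(X,I),\qquad E=h+\omega I .$$
Here $F$ is smooth, also in $(s,\beta)$, and is $O(X^2+I^2)$. We have $\dot X^2=4P$, where
$$P=2hX+\beta X^2-\tfrac12X^3-2sXF-I^2 .$$
With $X_\pm$ the turning points,
$$T=\int_{X_-}^{X_+}\frac{dX}{\sqrt P},\qquad\Theta=\Theta_0+\omega T,\qquad\Theta_0=\int_{X_-}^{X_+}\Big(\frac IX+s\,\partial_IF\Big)\frac{dX}{\sqrt P}. \tag{A1}$$
The last formula holds modulo $2\pi$ for $I\ne0$. Being return data of a smooth flow, $T$ and $\Theta_0$ extend smoothly across $I=0$, $h>0$. We take the branch of $\Theta_0$ that is close to $\pi$ there.

At a point of $D_3$, choose $s^4=\alpha^2+h$ in unscaled variables. The scaled parameters then range over a compact set on which $X_+$ is a simple root of $P$, provided $\rho$, $E_1$ and $|\alpha|$ are small. Since $1/s=O(|\alpha|^{-1/2})$, this gives the non-degeneracy and the derivative bounds used in Sec. III B.

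Along $\Theta=\Theta_*$ one has
$$\frac{dT}{dE}=\frac{\mathcal J}{\partial_I\Theta},\qquad\mathcal J=\det\frac{\partial(T,\Theta)}{\partial(E,I)} .$$
For part (a) it therefore suffices to show $\partial_I\Theta<0<\mathcal J$.

### 1. Near the singular level

Take $s=\sqrt{|\alpha|}$, so that $\beta=1$ and $0<\omega\le C_0s$. Put $\zeta=h+iI$ and $L=-\ln|\zeta|$. For small $\zeta$ off the negative real axis, we claim that uniformly in $s$
$$T+i\Theta_0=i\pi-\ln\zeta+\mathcal R,\qquad\mathcal R=O(1),\quad\operatorname{Im}\mathcal R=O(s+|\zeta|L),\quad\nabla\mathcal R=O(L). \tag{A2}$$
This is the known focus-focus logarithm [15]. We derive it to obtain the uniformity.

By Malgrange's preparation theorem, $P=Q/w(X)^2$ for $|X|\le X_1$, with a small fixed $X_1$. Here $w>0$ is smooth and $Q=X^2+2eX-j^2$. Comparing coefficients gives $w(0)=1+O(|\zeta|)$, $j=Iw(0)$ and $e+ij=\zeta+O(|\zeta|^2)$. The parts of (A1) beyond $X_1$ are smooth and contribute $O(s+|I|)$ to $\Theta_0$.

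For a smooth function $f=f(-e)+(X+e)f_1$, integration by parts gives
$$\int_{X_-}^{X_1}\frac{f\,dX}{\sqrt Q}=f(-e)\operatorname{arcosh}\frac{X_1+e}{|e+ij|}+f_1(X_1)\sqrt{Q(X_1)}-\int_{X_-}^{X_1}f_1'\sqrt Q\,dX .$$
This equals $-f(-e)\ln|e+ij|$ plus a bounded function with bounded gradient.

For $T$ we apply this with $f=w$. For $\Theta_0$ we write $(I/X+s\,\partial_IF)w=j/X+f$, where $f=O(s+|I|)$ together with its $X$-derivatives, and $f(-e)=O(|\zeta|)$. The remaining integral is elementary:
$$\int_{X_-}^\infty\frac{j\,dX}{X\sqrt Q}=\pi-\arg(e+ij)\pmod{2\pi}.$$
Its part beyond $X_1$ is smooth and $O(j)$. This proves (A2).

Now restrict to the rectangle $0\le E\le\rho$, $|I|\le\rho$, without the origin. There $\zeta=E+(i-\omega)I$, and (A2) gives
$$\mathcal J=\frac{1+O(|\zeta|L)}{|\zeta|^2}>0,\qquad\partial_I\Theta=-\frac{(1-\omega^2)E+(1+\omega^2)\omega I}{|\zeta|^2}+O(L). \tag{A3}$$
For small $\rho$ and $|\alpha|$, the angle $\Theta$ differs from $\pi-\arg\zeta+\omega L$ by at most $\pi/16$. In the window $|\Theta-\pi|\le\pi/16$ we therefore have
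$$|\arg\zeta-\omega L|\le\pi/8. \tag{A4}$$

In particular $\arg\zeta\ge-\pi/8$. If $\arg\zeta\le\pi/4$, the numerator in the formula for $\partial_I\Theta$ is at least $|\zeta|/2$. Otherwise $I\ge|\zeta|/2$, because $E\ge0$, and $\omega L\ge\pi/8$ by (A4). The numerator is then at least $\pi|\zeta|/(16L)$. In both cases $\partial_I\Theta<0$ if $\rho$ is small. We now fix $\rho$.

For small $|\alpha|$, the angle $\Theta$ lies above the window at $I=-\rho$ and below it at $I=\rho$. For $E>0$, each value in the window is thus taken exactly once. The same holds for $E=0$, where $\Theta$ lies above the window for $I<0$ and tends to $+\infty$ as $I\to0^+$. The solution is smooth by the implicit function theorem.

At $E=0$ the solution has $I>0$ and $\arg\zeta>\pi/2$. So (A4) gives $\omega L>1$, and hence $I<e^{-1/\omega}$. This proves (b). It also proves (a) and (c) for unscaled $E\le\rho\alpha^2$.

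### 2. Away from the singular level

For $\rho\alpha^2\le E\le E_1$ take $s=E^{1/4}$. The scaled energy is $1$, and $\beta$ lies in the compact interval $[0,\rho^{-1/2}]$. Both $s$ and $\omega$ are small when $E_1$ and $|\alpha|$ are small.

At $s=\omega=0$ write $P=\frac12(X_+-X)(X-X_-)(X+X_0)$, so that $X_+X_-X_0=2I^2$. If $X+X_0$ is replaced by $X_0$, the angle integral equals $\pi$ for $I>0$. Therefore
$$\Theta-\pi=-\sqrt2\,I\int_{X_-}^{X_+}\frac{X_0^{-1/2}-(X+X_0)^{-1/2}}{X}\,\frac{dX}{\sqrt{(X_+-X)(X-X_-)}} .$$
The integral has a positive limit as $I\to0$. At $I=0$ we thus have $\Theta=\pi$, $\partial_E\Theta=0$ and $\partial_I\Theta<0$. Moreover, at $I=0$,
$$T=2\sqrt2\int_0^{\pi/2}\frac{d\gamma}{\sqrt{X_+\sin^2\gamma+X_0}},\qquad X_{+},X_0=\sqrt{\beta^2+4E}\pm\beta .$$
So $\partial_ET<0$, and hence $\mathcal J>0$.

By compactness there are $\iota\in(0,\rho]$ and $C\ge1$ such that, for $|I|\le\iota$ and small $s,\omega$,
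$$\mathcal J>0,\qquad-C\le\partial_I\Theta\le-1/C,\qquad\Theta|_{I=0}=\pi+O(s+\omega).$$
Put $\vartheta=\min\{\pi/32,\iota/(4C)\}$ and $c=\vartheta/(2C)$. Take $E_1$ and $|\alpha|$ so small that the last error term is below $\vartheta/2$. Then $\Theta=\Theta_*$ has a unique solution in $|I|\le\iota$, and it satisfies (a), (c) and (d). At $E=\rho\alpha^2$ this solution lies in the rectangle of part 1, so the two solutions agree by uniqueness. ∎
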